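\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\rk}{\operatorname{rk}}
\title{\bf Smooth Monodromy of Surface Singularities\\ of Geometric Genus One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
A smoothing of a normal surface singularity $X$ has a Milnor fibre $M$, a
compact $4$-manifold bounded by the link $Y$. Its monodromy $\psi$ lies in the
group $\pi_0\Diff(M,\partial)$ of isotopy classes of diffeomorphisms which are
the identity near $Y$. For rational double points $\psi$ has finite order, by
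simultaneous resolution (Atiyah \cite{At}, Brieskorn \cite{Br}). Konno, Lin,
Mukherjee and Mu\~noz-Ech\'aniz \cite[\S 1.1]{K2} conjecture that the order is
infinite for every other isolated hypersurface singularity in $\C^3$. The
difficult case arises when $Y$ is a rational homology sphere and $\psi$ has
finite order on homology. Then a power of $\psi$ is topologically isotopic to
the identity (Orson and Powell \cite{OP}).

The known results in this case depend on a circle action. For a weighted
homogeneous polynomial some power of $\psi$ is the Dehn twist along the Seifert
manifold $Y$. This twist was shown to have infinite order in \cite{K1} when the
geometric genus $p_g$ is one. The paper \cite{K2}, which builds on work of Kang,
Park and Taniguchi \cite{KPT}, treats weighted homogeneous singularities of any
positive genus, their equivariant smoothings, and small $\mu$-constant
deformations of weighted homogeneous polynomials.

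We prove the conjecture for all singularities with $p_g=1$, without any
symmetry assumption. The result covers complete intersections and all their
smoothings: if $X$ is a complete intersection with $p_g\le1$, then $\psi$ has
finite order exactly when $X$ is a rational double point. In particular, the
conjecture holds for all singularities of modality at most two. In the
difficult case we also show that the number of commutators needed to write a
power of $\psi$ grows linearly with the exponent. We do not settle the
conjecture for $p_g\ge2$. The last section says what is left.

The circle action is replaced by the nowhere zero $2$-form of $X$. For $p_g=1$
its real and imaginary parts span a maximal positive subspace of $H^2(M,\R)$.
Around a smoothing this frame makes a non-zero number of turns. An isotopy from
a power of $\psi$ to the identity would therefore produce an $M$-bundle over a
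closed surface whose bundle $H^+$ of positive subspaces has non-zero Euler
number. Seiberg--Witten theory excludes this. The obstruction is a version with
rational coefficients of a theorem of Konno and Taniguchi \cite{KT}, which goes
back to Baraglia \cite{Ba1} for closed manifolds. Characteristic classes of $H^+$
have been used before to obstruct relations in mapping class groups of closed
$4$-manifolds, see \cite{Ba2} and, for products of Dehn twists, \cite{K3}. Our
proof does not use the results of \cite{K1}, \cite{K2} or \cite{KPT}.

\section{The monodromy of a smoothing}
Let $(X,0)\subset(\C^{2+k},0)$ be an isolated complete intersection singularity
of dimension two. We collect some standard facts, see \cite{Lo}. Take a good
representative of the miniversal deformation. Its base $S$ is a small ball in
a vector space, and its fibres $M_s$ are the intersections of the deformed
surfaces with a fixed closed ball. Near the boundary the family is smoothly
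trivial, and we fix a trivialization of a closed collar,
\[
[0,1]\times Y\times S\to S .
\]
The singular fibres lie over a hypersurface $D\subset S$. There is an analytic
subset $D'\subset D$ of codimension at least two in $S$ such that $D-D'$ is
smooth and each fibre over $D-D'$ has exactly one singular point. Near this
point the family has the form $x^2+y^2+z^2=s_1$, where $s_1$ is a local equation
of $D$.

Over $S-D$ we have a bundle with fibre $M$ and structure group
$\Diff(M,\partial)$. The manifold $M$ is simply connected. It is spin because
its canonical bundle is trivial. Every smoothing is induced by a holomorphic
map $a$ from a small closed disc $\Delta$ to $S$ with $a(0)=0$ and
$a^{-1}(D)=\{0\}$. Its monodromy $\psi$ is that of the loop $a|\partial\Delta$.
Replacing $a(u)$ by $a(u^N)$ replaces $\psi$ by $\psi^N$.

\begin{theorem}
Let $X$ be an isolated complete intersection surface singularity with
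$p_g\le1$. The monodromy of a smoothing of $X$ has finite order in
$\pi_0\Diff(M,\partial)$ if and only if $X$ is a rational double point.
\end{theorem}

A Gorenstein singularity with $p_g=0$ is a rational double point, and then
\cite{Br} applies. So we have to show that the order is infinite if $p_g=1$.
This will be completed in section 5. First we dispose of the case in which
no gauge theory is needed. For Milnor fibrations of hypersurfaces the following
statement is well known.

\begin{proposition}
If $b_1(Y)>0$ then the monodromy of every smoothing of $X$ has infinite order.
This holds for any value of $p_g$.
\end{proposition}

\begin{proof}
Use rational coefficients. Suppose that the order is finite. After a base
change we have $\psi=1$. The total space $Z$ of the smoothing is a threefold
which is smooth outside one point. Its link is
\[
L=(M\times\partial\Delta)\cup(Y\times\Delta).
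\]
The projections to the first factors define a map $L\to M$ whose restriction
to $Y\times0$ is the inclusion. Hence the image of $H^2(M)\to H^2(Y)$ is
contained in the image of $H^2(L)\to H^2(Y)$.

Let $\tilde Z\to Z$ be a resolution of the singular point. Since $2<\dim Z$,
the restriction $H^2(\tilde Z)\to H^2(L)$ is onto. This is the theorem of
Goresky and MacPherson on resolutions of isolated singularities, see
\cite[\S 1]{St}. Let $\tilde X$ be a resolution of the strict transform of $X$
in $\tilde Z$. The map $H^2(\tilde Z)\to H^2(Y)$ factors through
$H^2(\tilde X)$. But $H^2(\tilde X)\to H^2(Y)$ is zero because the intersection
form of $\tilde X$ is non-degenerate. Thus $H^2(M)\to H^2(Y)$ is zero.
On the other hand its cokernel injects into $H^3(M,Y)\simeq H_1(M)=0$.
So $b_1(Y)=b_2(Y)=0$.
\end{proof}

From now on $Y$ is a rational homology sphere, oriented as the boundary of $M$.
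Then $H^2(M,\R)=H^2(M,Y,\R)$ has a non-degenerate intersection form. We extend it
bilinearly to $H^2(M,\C)$. Let $K$ be the canonical cycle and $\ell$ the number of
exceptional curves of the minimal good resolution. The formulas of Durfee and
Laufer, see \cite{Du} and \cite{LW}, give
\begin{equation}\label{durfee}
b^+(M)=2p_g,\qquad -\sigma(M)=8p_g+K^2+\ell .
\end{equation}

\section{The frame defined by the $2$-form}
If $F_1,\dots,F_k$ are the equations of the miniversal deformation then
\[
\omega_s=\frac{dx_1\wedge\dots\wedge dx_{2+k}}{dF_1\wedge\dots\wedge dF_k}
\]
is a nowhere zero holomorphic $2$-form on the regular part of $M_s$. For
$s\notin D$ let $w(s)\in H^2(M_s,\C)$ be its class. Since periods depend
holomorphically on $s$, this is a holomorphic section of the flat cohomology
bundle.

\begin{lemma}
Suppose that $p_g>0$. As $s\to0$ in $S-D$, the number $w(s)\cdot w(s)$ stays
bounded and $w(s)\cdot\overline{w(s)}$ tends to $+\infty$.
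\end{lemma}

\begin{proof}
The collar $C=[0,1]\times Y$ has $H^2(C,\C)=0$. So on $C$ we can write
$\omega_s=d\eta_s$ with $\eta_s$ depending smoothly on $s\in S$, including
$s=0$. Let $\rho$ be a function on $C$ which is $1$ near the outer end and $0$
near the inner end. The form $\alpha_s=\omega_s-d(\rho\eta_s)$ represents $w(s)$
and vanishes near the boundary. Therefore
\[
w\cdot w=\int_{M_s}\alpha_s\wedge\alpha_s,\qquad
w\cdot\bar w=\int_{M_s}\alpha_s\wedge\bar\alpha_s .
\]
The collar makes a bounded contribution to each integral. Outside the collar
$\alpha_s=\omega_s$. There $\omega_s\wedge\omega_s=0$, which gives the first
assertion, and $\omega_s\wedge\bar\omega_s$ is a positive volume form.

The family is a submersion along $M_0-\{0\}$. Hence for every compact subset $A$
of $M_0-(C\cup\{0\})$ we have
\[
\liminf_{s\to0}\int_{M_s-C}\omega_s\wedge\bar\omega_s
\;\ge\;\int_A\omega_0\wedge\bar\omega_0 .
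\]
By Laufer \cite{La1}, $p_g$ is the dimension of the space of holomorphic
$2$-forms on $X-\{0\}$ modulo the square integrable ones. Every such form is a
holomorphic multiple of $\omega_0$. As $p_g>0$, the form $\omega_0$ is not square
integrable near $0$. So the right hand side can be made arbitrarily large.
\end{proof}

Assume now that $p_g=1$. We shrink $S$ so that
\begin{equation}\label{gap}
w\cdot\bar w\;\ge\;|w\cdot w|+1\qquad\text{on }S-D .
\end{equation}
The Gram matrix of $\operatorname{Re}w$ and $\operatorname{Im}w$ has eigenvalues
$(w\cdot\bar w\pm|w\cdot w|)/2$. Thus these two classes span a positive definite
plane. It is a maximal positive subspace by (\ref{durfee}).

Let $\gamma$ be a loop in $S-D$ whose monodromy is trivial on $H=H^2(M,\R)$.
Along $\gamma$ we may regard $w$ as a function with values in $H\otimes\C$.
Choose a positive plane $P\subset H$. Since $P^\perp$ is negative definite, the
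orthogonal projections of $\operatorname{Re}w$ and $\operatorname{Im}w$ form a
basis of $P$. Orient $P$ by this basis, and let $\deg\gamma$ be the winding number
of the projection of $\operatorname{Re}w$ around $0\in P$. The space of positive
planes is connected, so $\deg\gamma$ does not depend on $P$. It is unchanged by
free homotopies of $\gamma$ in $S-D$.

\begin{lemma}
Let $p_g=1$ and let $a:\Delta\to S$ be a smoothing whose monodromy is trivial on
$H$. Then the loop $a|\partial\Delta$ has negative degree.
\end{lemma}

\begin{proof}
We obtain a holomorphic map $w:\Delta-\{0\}\to H\otimes\C$. Take a basis
$v,\bar v$ of $P\otimes\C$ with $v\cdot v=0$ and $v\cdot\bar v=1$, and write
\[
w=p\,v+q\,\bar v+n,\qquad n\in P^\perp\otimes\C ,
\]
with holomorphic functions $p$ and $q$. The projections of $\operatorname{Re}w$
and $\operatorname{Im}w$ are independent, which means $|p|\ne|q|$. After
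interchanging $v$ and $\bar v$, if necessary, we have $|p|>|q|$ on the whole
punctured disc. Now
\[
w\cdot\bar w=|p|^2+|q|^2+n\cdot\bar n\le2|p|^2 .
\]
By Lemma 1 the function $p$ has a pole at $0$, say of order $m\ge1$.

Identify $\C$ with $P$ by $\zeta\mapsto\operatorname{Re}(\zeta v)$. The two
projections become $p+\bar q$ and $-i(p-\bar q)$. As $|p|>|q|$, this is a
negatively oriented basis of $\C$, and $p+\bar q$ has the same winding number in
$\C$ as $p$, namely $-m$. We measure winding numbers in $P$ in the direction in
which $w\mapsto e^{i\theta}w$ turns the frame, that is, from
$\operatorname{Re}w$ towards $-\operatorname{Im}w$. This is the positive direction
of $\C$. So the degree is $-m$.
\end{proof}

\begin{remark}
The sign convention fixed at the end of the proof is kept throughout. Only the
fact that the degree is non-zero will matter.
\end{remark}

\section{The Euler class of a family of Milnor fibres}
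For the moment let $M$ be any compact simply connected spin $4$-manifold whose
boundary $Y$ is a rational homology sphere. Let $E\to B$ be a smooth bundle over
a closed connected manifold with fibre $M$ and structure group
$\Diff(M,\partial)$. The flat bundle with fibre $H^2(M,\R)$ has a maximal positive
subbundle $H^+$, unique up to isomorphism. An element of $\Diff(M,\partial)$ has
exactly one lift to the spin structure which is the identity near $Y$. So $E$ is a
family of spin manifolds, trivialized along the boundary.

We recall what is needed from Seiberg--Witten theory. All cohomology in this
section has rational coefficients, and $H^*_{S^1}(\mathrm{pt})=\Q[U]$.
Manolescu's Floer spectrum \cite{Ma} of $Y$, for the spin$^c$ structure induced by
$M$, has the form $\Sigma^{-\R^r}\Sigma^{-\nu\C}I$ with $\nu\in\Q$. Here $I$ is a
finite pointed $S^1$-complex whose fixed point set is homotopy equivalent to
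$S^r$. Let $\theta$ generate $\tilde H^r(S^r)$, and let $h$ be the least
integer such that $U^h\theta$ is the restriction of a class in
$\tilde H^*_{S^1}(I)$. The Fr\o yshov invariant is $\delta(Y)=h-\nu$.

The relative Bauer--Furuta map of the family $E$ is constructed in
\cite[\S 2]{KT}. For a suitable choice of $I$ it is a fibre preserving pointed
$S^1$-map
\[
f:S^{V\oplus W}\to S^{V'\oplus W'}\wedge I
\]
over $B$. Here $V,V'$ are complex vector bundles on which $S^1$ acts by scalars,
$W,W'$ are real vector bundles with trivial action, and
\begin{equation}\label{index}
\rk V-\rk V'=\nu-\sigma(M)/8,\qquad W'\oplus\R^r\simeq W\oplus H^+ .
\end{equation}
On the fixed point sets $f$ is, up to fibre homotopy, the inclusion
$S^W\to S^{W\oplus H^+}$.

The next statement is \cite[Theorem 1.1]{KT} with the Euler class in place of
the top Stiefel--Whitney class. The proof is the same. We include it because the
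Euler numbers in section 5 are even.

\begin{proposition}
Suppose that $H^+$ is oriented and that its rational Euler class $e(H^+)$ is
not zero. Then $-\sigma(M)/8\le\delta(Y)$.
\end{proposition}

\begin{proof}
After a suspension we may assume that $W$ is trivial. Then $W'$ is oriented, too.
Let $\Theta$ and $\Theta'$ be the equivariant Thom classes of $V\oplus W$ and
$V'\oplus W'$. Choose $z\in\tilde H^*_{S^1}(I)$ which restricts to $U^h\theta$.
By the Thom isomorphism
\[
f^*(\Theta'\cdot z)=g\cdot\Theta\qquad\text{with }g\in H^*(B)[U].
\]
Restriction to the fixed point sets gives
\[
g\cdot e(V)=\pm\,U^h\cdot e(V')\cdot e(H^+).
\]
The equivariant Euler classes $e(V)$ and $e(V')$ are monic polynomials in $U$ of
degrees $\rk V$ and $\rk V'$. So the right hand side is non-zero of degree
$h+\rk V'$ in $U$. Hence $g\ne0$, and the left hand side has degree at least
$\rk V$. By (\ref{index}) the inequality $\rk V\le h+\rk V'$ is the assertion.
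\end{proof}

\begin{theorem}
Let $M$ be the Milnor fibre of a complete intersection singularity with $p_g=1$
whose link is a rational homology sphere. Then $e(H^+)=0$ in $H^2(B,\Q)$ for
every bundle as above with $H^+$ oriented.
\end{theorem}

\begin{proof}
The spin structure of $M$ gives the spin$^c$ structure of its complex structure.
So it induces the canonical spin$^c$ structure on the link. The invariant
$\delta(Y)$ is half the Heegaard Floer correction term $d(Y)$. This follows from
\cite{LM} and the graded isomorphism between monopole and Heegaard Floer
homology. For the plumbed manifolds occurring here it also follows from the
computation of the Floer spectrum in \cite{DSS}.

For every cycle $Z>0$ on the minimal good resolution we have
\[
\chi(Z)=h^0(\mathcal O_Z)-h^1(\mathcal O_Z)\ge1-p_g=0 .
\]
As $X$ is not rational, its resolution graph is elliptic. N\'emethi
\cite[\S\S 8, 9]{Ne} shows that elliptic graphs are almost rational, and that for
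an almost rational graph the canonical spin$^c$ structure has
\[
d(Y)=\frac{K^2+\ell}{4}-2\min_{Z\ge0}\chi(Z).
\]
Thus $\delta(Y)=(K^2+\ell)/8$. By (\ref{durfee}) we get
$-\sigma(M)/8=\delta(Y)+1$. Now apply Proposition 2.
\end{proof}

\section{The order of the monodromy}
\begin{proof}[Proof of Theorem 1]
By Proposition 1 we may assume that $p_g=1$ and that $Y$ is a rational homology
sphere. Suppose that the smoothing $a:\Delta\to S$ has monodromy of finite order.
After a base change the monodromy is trivial. After a further base change of
degree two the intersection number $j$ of $a$ with $D$ is even. It is positive
because $a(0)\in D$. By Lemma 2 the loop $a|\partial\Delta$ has degree $-m$ with
$m>0$.

Put $a_c(u)=a(u)+c$. By Sard's theorem there are arbitrarily small vectors $c$
such that $a_c$ misses $D'$ and is transverse to $D-D'$. Then $a_c$ meets $D$ in $j$
interior points $u_1,\dots,u_j$. The loop $\gamma=a_c|\partial\Delta$ is homotopic
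to $a|\partial\Delta$ in $S-D$. So it has trivial monodromy and degree $-m$.
Consider the double cover
\[
\Sigma=\Big\{(u,t)\in\Delta\times\C:\ t^2=\prod_{i=1}^j(u-u_i)\Big\}\to\Delta .
\]
This is a connected Riemann surface. Since $j$ is even it has two boundary
circles. Each is mapped onto $\partial\Delta$ by an orientation preserving
diffeomorphism.

Pull the miniversal deformation back to $\Sigma$. The total space has $j$ singular
points, each with local equation $x^2+y^2+z^2=t^2$ for a local coordinate $t$ on
$\Sigma$. Choose a small resolution of each. By \cite{At} the resulting map
$E_0\to\Sigma$ is a proper submersion. The collar has not been touched, so $E_0$ is
a bundle with fibre $M$ and structure group $\Diff(M,\partial)$.

The forms $\omega_s$ define a holomorphic section of the relative canonical bundle
of $E_0$ outside the exceptional curves. These curves have codimension two, so the
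section extends. Hence $w$ extends continuously over the branch points. The
inequality (\ref{gap}) remains valid there by continuity.

Over each boundary circle $E_0$ is a copy of the family over $\gamma$, which is
trivial. Glue in two copies of the product of $M$ with a disc. We obtain a bundle
$E\to B$ with structure group $\Diff(M,\partial)$ over a closed oriented surface.
Choose $H^+$ over $B$ so that it is constant on each of the two discs. Over $\Sigma$
the projections of $\operatorname{Re}w$ and $\operatorname{Im}w$ form a frame of
$H^+$. It defines an orientation, which extends over the discs. The Euler number
is the obstruction to extending the first vector of the frame. Up to a common
sign, each disc contributes $\deg\gamma$. The signs agree because both boundary
circles, with their orientations and frames, are copies of $\gamma$. Therefore
\[
\langle e(H^+),[B]\rangle=\pm2m\ne0 .
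\]
This contradicts Theorem 2.
\end{proof}

The same construction gives a stronger conclusion in the case where homology
sees nothing. Let $G\subset\pi_0\Diff(M,\partial)$ be the subgroup of index at
most two which preserves the orientation of the positive planes.

\begin{corollary}
Let $p_g=1$, let $Y$ be a rational homology sphere, and suppose that $\psi^N$ acts
trivially on $H^2(M,\R)$ for some even $N>0$. There is a constant $\varepsilon>0$
with the following property: if $n\ge1$ and $\psi^{nN}$ is a product of $g$
commutators in $G$, then $g\ge\varepsilon n$.
\end{corollary}

\begin{proof}
Let $-m$ be the degree belonging to $a(u^N)$. Carry out the construction above
for $a(u^{nN})$, whose degree is $-nm$. The product of commutators gives a bundle
over a surface of genus $g$ with one boundary circle. Close up $E_0$ with two
copies of this bundle. Its flat cohomology bundle is trivial along the boundary.
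So it extends to a flat bundle over the closed surface of genus $g$. Let $e'$ be
the Euler number of the positive subbundle of this extension. By additivity and
Theorem 2 we have $2nm\pm2e'=0$. Characteristic classes of flat bundles with real
algebraic structure group are bounded \cite{Gr}. Hence $|e'|\le Cg$ with a
constant $C$ depending only on the intersection form.
\end{proof}

\section{Examples}
\begin{example}
The unimodal and bimodal singularities of Arnold's lists \cite{AGV}, written in
three variables, have $p_g=1$, see \cite{La2}. Thus a function of modality at
most two has monodromy of finite order in $\pi_0\Diff(M,\partial)$ if and only if
it is simple.
\end{example}

\begin{example}
Consider the bimodal series $W^\sharp_{1,2q-1}$, $q\ge1$, given by
\[
(x^2+y^3)^2+xy^{4+q}+z^2 .
\]
These are suspensions of irreducible plane curves with two Puiseux pairs. They
are not semi-weighted homogeneous. The link is a double cover of $S^3$ branched
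along a knot, hence a rational homology sphere. The homological monodromy has
finite order by a theorem of L\^e \cite{Le}. So some power of $\psi$ is
topologically isotopic to the identity relative to the boundary \cite{OP}. By
Theorem 1 no non-zero power is smoothly isotopic to the identity.
\end{example}

\begin{example}
For $x^2+y^3+z^7$ the monodromy has order $42$ on homology. On the fibre over
$u^{42}$ the form $\omega$ scales with weight $21+14+6-42=-1$. Thus $m=1$ in
Lemma 2. Further $\sigma(M)=-8$ and $K^2+\ell=0$, so that $\delta(Y)=0$. Here the
infinite order of $\psi$ is known from \cite{K1}. Theorem 1 extends it to every
smoothing of this singularity, equivariant or not.
\end{example}

\begin{remarks}
(i) The conjecture is obvious if the homological monodromy has infinite order.
In view of Proposition 1 and Theorem 1, it remains to consider hypersurfaces with
$p_g\ge2$ whose link is a rational homology sphere and whose homological monodromy
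has finite order. The weighted homogeneous ones are the subject of \cite{K2}.

(ii) Our argument does not reach these singularities. For $p_g\ge2$ the bundle
$H^+$ has rank at least four. Its Euler class then vanishes on every surface, and
a loop of frames has a winding number only modulo two.
\end{remarks}

\begin{thebibliography}{AGV}
\bibitem[AGV]{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade, A.~N.~Varchenko,
{\it Singularities of differentiable maps I}, Birkh\"auser, 1985.
\bibitem[At]{At} M.~F.~Atiyah, On analytic surfaces with double points,
Proc.\ Roy.\ Soc.\ London A 247 (1958).
\bibitem[Ba1]{Ba1} D.~Baraglia, Constraints on families of smooth 4-manifolds from
Bauer--Furuta invariants, Algebr.\ Geom.\ Topol.\ 21 (2021).
\bibitem[Ba2]{Ba2} D.~Baraglia, On the mapping class groups of simply connected
smooth 4-manifolds, Algebr.\ Geom.\ Topol.\ 26 (2026).
\bibitem[Br]{Br} E.~Brieskorn, Die Aufl\"osung der rationalen Singularit\"aten
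holomorpher Abbildungen, Math.\ Ann.\ 178 (1968).
\bibitem[DSS]{DSS} I.~Dai, H.~Sasahira, M.~Stoffregen, Lattice homology and
Seiberg--Witten--Floer spectra, preprint, 2023.
\bibitem[Du]{Du} A.~H.~Durfee, The signature of smoothings of complex surface
singularities, Math.\ Ann.\ 232 (1978).
\bibitem[Gr]{Gr} M.~Gromov, Volume and bounded cohomology,
Publ.\ Math.\ IH\'ES 56 (1982).
\bibitem[KPT]{KPT} S.~Kang, J.~Park, M.~Taniguchi, Exotic Dehn twists and homotopy
coherent group actions, preprint, 2024.
\bibitem[K1]{K1} H.~Konno, J.~Lin, A.~Mukherjee, J.~Mu\~noz-Ech\'aniz, On
four-dimensional Dehn twists and Milnor fibrations, arXiv:2409.11961.
\bibitem[K2]{K2} H.~Konno, J.~Lin, A.~Mukherjee, J.~Mu\~noz-Ech\'aniz, The monodromy
diffeomorphism of weighted singularities and Seiberg--Witten theory,
arXiv:2411.12202.
\bibitem[K3]{K3} H.~Konno, J.~Lin, A.~Mukherjee, J.~Mu\~noz-Ech\'aniz, Constraints on
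Lefschetz fibrations with four-dimensional fibers from Seiberg--Witten theory,
preprint, 2025.
\bibitem[KT]{KT} H.~Konno, M.~Taniguchi, The groups of diffeomorphisms and
homeomorphisms of 4-manifolds with boundary, Adv.\ Math.\ 409 (2022).
\bibitem[La1]{La1} H.~B.~Laufer, On rational singularities,
Amer.\ J.\ Math.\ 94 (1972).
\bibitem[La2]{La2} H.~B.~Laufer, On minimally elliptic singularities,
Amer.\ J.\ Math.\ 99 (1977).
\bibitem[Le]{Le} L\^e D\~ung Tr\'ang, Sur les n\oe uds alg\'ebriques,
Compositio Math.\ 25 (1972).
\bibitem[LM]{LM} T.~Lidman, C.~Manolescu, {\it The equivalence of two
Seiberg--Witten Floer homologies}, Ast\'erisque 399 (2018).
\bibitem[Lo]{Lo} E.~Looijenga, {\it Isolated singular points on complete
intersections}, Cambridge University Press, 1984.
\bibitem[LW]{LW} E.~Looijenga, J.~Wahl, Quadratic functions and smoothing surface
singularities, Topology 25 (1986).
\bibitem[Ma]{Ma} C.~Manolescu, Seiberg--Witten--Floer stable homotopy type of
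three-manifolds with $b_1=0$, Geom.\ Topol.\ 7 (2003).
\bibitem[Ne]{Ne} A.~N\'emethi, On the Ozsv\'ath--Szab\'o invariant of negative
definite plumbed 3-manifolds, Geom.\ Topol.\ 9 (2005).
\bibitem[OP]{OP} P.~Orson, M.~Powell, Mapping class groups of simply connected
4-manifolds with boundary, arXiv:2207.05986.
\bibitem[St]{St} J.~H.~M.~Steenbrink, Mixed Hodge structures associated with
isolated singularities, Proc.\ Sympos.\ Pure Math.\ 40, Part 2 (1983).
\end{thebibliography}
\end{document}
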